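\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[mathscr]{eucal}

\newcommand{\X}{\mathscr{X}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\Rm}{\mathfrak{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\b}{\mathbf}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\tr}{Tr}

\newtheorem*{maintheorem}{Main theorem (bound on the excess risk)}
\newtheorem*{lowertheorem}{Theorem (minimax lower bound)}
\newtheorem{consequence}{Consequence}
\newtheorem{lemma}{Lemma}

\title{Two-stage sampled learning on distributions:\\ the minimax rate of every radial kernel}
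\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-stage sampled distribution regression, each of $l$ labelled probability distributions is observed through a bag of $N$ points. The standard method applies ridge regression to the mean embeddings of the bags, and its published guarantees are upper bounds only. We determine the minimax rate in the prior family $\P(b,c)$ separately for each radial kernel on the embeddings, and for all $l$ and $N$. If $\nu$ is the Schoenberg measure of the kernel and $\tau_j=\int(s/(s+N))^j\d\nu(s)$, the rate is
\[
l^{-\frac{bc}{bc+1}}+(\tau_1/l)^{\frac{c}{c+1}}+\tau_{\min(N,\log l)}^{\,c},
\]
up to a constant factor in front and a constant factor in the last index. For kernels of finite smoothness $\gamma$ (exponential, generalized t-student, Mat\'ern) the constant in the index is immaterial, and the rate is $l^{-bc/(bc+1)}+(lN)^{-c/(c+1)}+[N\min(N,\log l)]^{-\gamma c}$. This gives the bag size that is necessary and sufficient for the one-stage rate. For the exponential kernel it is the $(c+1)$-th root of the best published sufficient size, divided by $\log l$. The rate is attained by ridge regression with an indefinite surrogate kernel that can be estimated without bias.
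\end{abstract}

\section{INTRODUCTION}
We study regression from probability distributions that are seen only through samples \cite{poczos13}. A meta distribution $\M$ generates i.i.d.\ pairs $(x_i,y_i)$, $i=1,\ldots,l$, in which $x_i$ is a distribution and $y_i$ is a real label. The learner receives $y_i$ and a bag of $N$ i.i.d.\ points from $x_i$. Szab\'o, Gretton, P\'oczos and Sriperumbudur \cite{szabo15} analysed the following method, called MERR: map each bag to its kernel mean embedding, and run ridge regression on the embeddings with a second kernel $K$. Their main theorem bounds the excess risk when the feature map of $K$ is H\"older continuous with exponent $h$. With regularization parameter $\lambda$, the finite bags contribute a term of order $\log^h(l)/(N^h\lambda^3)$.

The nonlinear kernels proposed in \cite{szabo15} are all radial, that is, functions of the distance between two embeddings. For such kernels we have two aims:
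\begin{enumerate}
\item an excess risk bound that uses the kernel itself and not only its H\"older exponent;
\item a matching lower bound, valid for all estimators, in the prior family $\P(b,c)$ of \cite{caponnetto07}. Here $b>1$ describes the decay of the spectrum and $c\in[1,2]$ the smoothness of the regression function.
\end{enumerate}
Together they answer the question:
\begin{center}
\fbox{\begin{minipage}{27em}
For a given radial kernel, what is the smallest excess risk that $l$ bags of size $N$ allow?
\end{minipage}}
\end{center}

\noindent\tb{Review of the available bounds:} If the $x_i$ are observed exactly, the minimax rate is $l^{-bc/(bc+1)}$ \cite{caponnetto07}. The journal version \cite{szabo16} of \cite{szabo15} shows that MERR reaches this rate with $N=l^{\frac{b(c+1)}{h(bc+1)}}\log l$. Fang, Guo and Zhou \cite{fang20} removed the logarithm, and M\"ucke \cite{mucke21} obtained the same exponent for stochastic gradient descent. Bachoc et al.\ \cite{bachoc25} lowered the exponent for the Gaussian $K$, using the near-unbiasedness of empirical embeddings. Recent work treats semi-supervised and random feature variants \cite{kim26,wang26}. All of these results give sufficient bag sizes. For kernels of finite smoothness, such as the exponential kernel, the size in \cite{fang20} is the best that we know of in the literature, and we know of no published lower bound for this model that involves $N$.

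Several of our tools come from other problems. Estimating a polynomial approximation without bias, and proving optimality by moment matching, is the method of \cite{lepski99,cai11} for non-smooth functionals. The scale $N\min(N,\log l)$ is known from the estimation of a population of binomial parameters \cite{tian17,vinayak19}. Unbiased estimates of kernel features from several noisy copies of an input appear in \cite{cesa10}, and using one measurement as an instrument for another is classical in errors-in-variables regression \cite{hausman91}. We also use Fourier features \cite{rahimi07}, the low-degree approximation of monomials \cite{newman76,sachdeva14}, and the operator approach of \cite{caponnetto07}.

Our \tb{contribution} is a pair of upper and lower bounds for every radial kernel and all $(l,N)$. They coincide up to a constant factor in the index of one term, and up to a plain constant factor for kernels of finite smoothness. No H\"older condition is needed. As an example, take the exponential kernel and $b=c=2$. The bag size that guarantees the one-stage rate is $l^4\log l$ in \cite{szabo15} and $l^{12/5}$ in \cite{fang20}. We show that the order $l^{4/5}/\log l$ is necessary and sufficient. Our estimator is a modification of MERR, and the results concern radial kernels rather than all the H\"older kernels admitted in \cite{szabo15}.

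\section{THE DISTRIBUTION REGRESSION PROBLEM}\label{sec:problem}
This section fixes the notation, which follows \cite{szabo15}, and defines the estimator.

\medskip\noindent\tb{Notation:} Let $k$ be a kernel on a domain $\X$, with reproducing kernel Hilbert space (RKHS) $H$. The mean embedding of a distribution $x$ on $\X$ is $\mu_x=\int k(\cdot,u)\,\d x(u)$, and $X\subseteq H$ is the convex set of all embeddings. The kernel $K$ on $X$ has RKHS $\H$. The law $\rho_X$ of $\mu_x$ under $\M$ is called the \emph{design}, and $L^2=L^2(\rho_X)$. The covariance operator $T=\E[K(\cdot,\mu_x)\otimes K(\cdot,\mu_x)]$ has eigenvalues $t_1\ge t_2\ge\cdots$. The integral operator $L_K$ on $L^2$ has the same nonzero eigenvalues. We write $\lesssim$, $\gtrsim$, $\asymp$ for relations up to constants that do not depend on $l$ and $N$.

\medskip\noindent\tb{Distribution regression:} Given $(x_i,y_i)_{i=1}^l$, the points $x_{i,1},\ldots,x_{i,N}$ are drawn independently from $x_i$. The risk of $f:X\to\R$ is $\Eo[f]=\E[f(\mu_x)-y]^2$, and $f_\H$ minimizes it over $\H$. We bound the excess risk $\Eo[\hat f]-\Eo[f_\H]$. We call $K$ \emph{radial} if
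\begin{equation}\label{eq:radial}
K(\mu,\mu')=\int_{[0,\infty)}e^{-s\|\mu-\mu'\|_H^2/2}\,\d\nu(s)
\end{equation}
for a finite measure $\nu$. By Schoenberg's theorem \cite{schoenberg38}, these are exactly the continuous functions of the distance that are positive definite on an infinite-dimensional Hilbert space. The results are expressed through
\[
\tau_j=\tau_j(N)=\int\Big(\frac{s}{s+N}\Big)^{j}\d\nu(s)\qquad(j>0\text{ real}),
\]
which decreases in $j$.

\medskip\noindent\tb{The estimator:} Let $N\ge2$, $n=\lfloor N/2\rfloor$ and $s_0=n/1000$. The parameters are $\lambda>0$ and an integer $1\le m\le n$. The construction has three steps.

\emph{Gaussian kernels with $s\le s_0$.} Let $W$ be the centred Gaussian process on $H$ with $\E W(g)W(g')=\langle g,g'\rangle_H$. Let $\W$ be the space of square integrable complex functions of $W$, regarded as a real Hilbert space. The features $\Psi_s(\mu)=e^{\ii\sqrt sW(\mu)}\in\W$ satisfy $\langle\Psi_s(\mu),\Psi_s(\mu')\rangle=e^{-s\|\mu-\mu'\|^2/2}$. Put $p_n(t)=\sum_{j=0}^n(\ii t)^j/j!$. For $\b u=(u_1,\ldots,u_n)\in\X^n$ put $\xi_a=\sqrt sW(k(\cdot,u_a))$, and let $U_j(\xi)$ be the average of $\prod_{a\in I}\xi_a$ over the $j$-element sets $I\subseteq\{1,\ldots,n\}$. Define
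\[
\Phi_s(\mu)=p_n\big(\sqrt sW(\mu)\big),\qquad \hat\Phi_s(\b u)=\sum_{j=0}^n\frac{\ii^j}{j!}U_j(\xi).
\]
If $\b u$ is an i.i.d.\ sample from $x$, then $\hat\Phi_s(\b u)$ is unbiased for $\Phi_s(\mu_x)$.

\emph{Gaussian kernels with $s>s_0$.} These are replaced by signed combinations of wider ones. Let $a(s)=\lceil ms/s_0\rceil$, let $V$ be a sum of $a(s)$ independent uniform signs, and let $\mathsf T_j$ be the Chebyshev polynomials. Define coefficients $q_j(s)$ and two measures on $[0,s_0]$ by
\[
\sum_{j=0}^mq_j(s)z^j=\E\big[\mathsf T_{|V|}(z)1_{|V|\le m}\big],\qquad
\nu_0=\nu|_{[0,s_0]},\qquad
\nu_1=\int_{s>s_0}\sum_{j=0}^mq_j(s)\,\delta_{js/a(s)}\,\d\nu(s).
\]
The measure $\nu_1$ is signed. Put $\tilde\nu=\nu_0+\nu_1$.

\emph{Splitting the bags.} Let $\b u_i'$ and $\b u_i''$ be the first $n$ and the next $n$ points of bag $i$. The prediction at $\mu\in X$ is
\begin{equation}\label{eq:est}
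\boxed{\begin{aligned}
\hat f(\mu)&=\b k(\mu)^\top(\hat{\b K}+l\lambda\b I_l)^{-1}[y_1;\ldots;y_l],\\
\hat{\b K}_{ij}&=\int\langle\hat\Phi_s(\b u_i''),\hat\Phi_s(\b u_j')\rangle\,\d\tilde\nu(s),\qquad
\b k_j(\mu)=\int\langle\Phi_s(\mu),\hat\Phi_s(\b u_j')\rangle\,\d\tilde\nu(s).
\end{aligned}}
\end{equation}
We set $\hat f=0$ if the matrix is singular.

\medskip\noindent\tb{Remarks:}
\begin{enumerate}
\item Eq.~\eqref{eq:est} is the MERR formula with a different Gram matrix. Its entries are unbiased for the possibly indefinite kernel $\tilde K(\mu,\mu')=\int\langle\Phi_s(\mu),\Phi_s(\mu')\rangle\,\d\tilde\nu(s)$.
\item The inner products are Gaussian moments, so they are determined by values of $k$. We make no claim about the cost of computing them, and numerical constants are not optimized.
\item As in \cite{szabo15}, the risk is evaluated at the exact embedding of the test distribution.
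\end{enumerate}

\section{ASSUMPTIONS}\label{sec:assumptions}
Throughout, we assume:
\begin{itemize}
\item $\X$ is a separable topological space, $k$ is continuous with $k(u,u)\le1$, and $X$ is a Borel subset of $H$.
\item $K$ has the form \eqref{eq:radial}, where $\nu$ is a probability measure and $\nu\ne\delta_0$.
\item $|y|\le C$ almost surely, and $f_\H$ exists.
\end{itemize}

\noindent\tb{Discussion of the assumptions:}
\begin{enumerate}
\item These are the assumptions of \cite{szabo15}, with $K$ radial in place of H\"older. They make $H$ separable and $\rho_X$ well defined. The bounds $k(u,u)\le1$ and $K(\mu,\mu)=1$ are normalizations, and $\nu\neq\delta_0$ says that $K$ is not constant.
\item We say that $K$ has \emph{smoothness $\gamma>0$} if $\nu((s,\infty))\asymp s^{-\gamma}$ for $s\ge1$. Write $r=\|\mu-\mu'\|_H$. By Karamata's Tauberian theorem, $1-K\sim\text{const}\cdot r^{2\gamma}$ as $r\to0$, with $\gamma<1$, implies smoothness $\gamma$. This covers the exponential and generalized t-student kernels. For the Mat\'ern kernel of order $\gamma$, $\nu$ is an inverse gamma law of shape $\gamma$, so the smoothness is $\gamma$. See Table~\ref{tab:rates}.
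\item For the Gaussian, Cauchy and inverse multiquadratic kernels, $\nu$ is a point mass or a gamma law. They satisfy our assumptions but do not have finite smoothness.
\end{enumerate}

\noindent\tb{Richness, for the lower bound only:} The rate $l^{-bc/(bc+1)}$ can be a lower bound only if the space allows the spectrum to decay slowly enough. We use the following condition.
\begin{itemize}
\item[(R)] There are three points of $\X$ with affinely independent features $k(\cdot,u)$, and there is a design $\rho_0$ with $t_j\asymp j^{-b}$.
\end{itemize}
Let $\mu_0$ be the centroid of the three features. Fix a unit vector $\b e$ parallel to their triangle, and put $\Pi=\{\mu\in H:\langle\mu-\mu_0,\b e\rangle=0\}$.

\begin{lemma}\label{lem:rich}
For every $b>1$, condition (R) holds with $\rho_0(\Pi)=1$ in each of these cases:
(i) $\X=\mathbb N$, $k(u,u')=1_{u=u'}$, and $K$ is any radial kernel;
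(ii) $k$ is any kernel with $\dim H=\infty$, and $K$ has finite smoothness.
\end{lemma}

\section{ERROR BOUNDS, OPTIMALITY, CONVERGENCE RATE}\label{sec:results}
We first state the finite-sample bound, then specialize it to $\P(b,c)$ and give the matching lower bound. An outline of the proofs follows. The details are in the supplementary material.

The idea of the upper bound is that $\tilde K$ is uniformly within $4\tau$ of $K$, where $\tau=\tau_{m/12000}$. Ridge regression with $\lambda\ge8\tau$ is insensitive to such a change of kernel. So the bags add no separate bias term: they only put a floor under $\lambda$ and increase the effective dimension. As in \cite{caponnetto07,szabo15}, let
\[
\A(\lambda)=\|\lambda(L_K+\lambda)^{-1}f_\H\|_{L^2}^2,\qquad\N(\lambda)=\tr[(T+\lambda)^{-1}T]
\]
be the residual and the effective dimension.

\begin{maintheorem}
There is a universal constant $C_0$ with the following property. Let $N\ge2$, $1\le m\le\lfloor N/2\rfloor$, $0<\eta<1$, and
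\[
D=\N(\lambda)+\frac{\tau_1}{\lambda}+256^m.
\]
Then with probability at least $1-\eta$,
\[
\Eo[\hat f]-\Eo[f_\H]\le8\A(\lambda)+C_0\big(C^2+\|f_\H\|_\H^2\big)\log(4/\eta)\,\frac Dl,
\]
provided that $8\tau_{m/12000}\le\lambda\le1$ and $l\ge C_0\log(4/\eta)D/\lambda$.
\end{maintheorem}

\noindent\tb{Definition of the $\P(b,c)$ class:} Fix $C,R,\beta>0$, $\alpha\ge0$, $b>1$ and $c\in[1,2]$. The class consists of the meta distributions such that (i) $|y|\le C$, (ii) $f_\H=T^{\frac{c-1}2}g$ with $\|g\|_\H^2\le R$, and (iii) $\alpha\le j^bt_j\le\beta$ for all $j\ge1$. The noise condition of \cite{caponnetto07,szabo15} follows from (i) and (ii). Those papers take $\alpha>0$; we also allow $\alpha=0$.

The minimax risk $\Rm(l,N)$ is the infimum of the $\varepsilon$ for which some estimator has excess risk at most $\varepsilon$ with probability at least $9/10$, under every member of the class. Estimators may use the bags in any way. From now on $l\ge2$ and $N\ge1$, and we put
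\[
J=\min(N,\log l),\qquad r_a(l,N)=l^{-\frac{bc}{bc+1}}+\Big(\frac{\tau_1}l\Big)^{\frac c{c+1}}+\tau_{aJ}^{\,c}.
\]

\begin{consequence}[Excess risk in the $\P(b,c)$ class]\label{cons:upper}
Let $A_1=72000(bc+1)$. For a suitable choice of $(m,\lambda)$, the excess risk of \eqref{eq:est} is $\lesssim\log^c(4/\eta)\,r_{1/A_1}(l,N)$ with probability at least $1-\eta$, uniformly over $\P(b,c)$. (If $N=1$ or $\lambda>1$, use $\hat f=0$.) In particular, $\Rm(l,N)\lesssim r_{1/A_1}(l,N)$.
\end{consequence}

\begin{lowertheorem}
Assume (R). There are constants $A_2,\beta_0$ such that, for $\alpha=0$ and $\beta\ge\beta_0$,
\[
\Rm(l,N)\gtrsim r_{A_2}(l,N)\qquad\text{for all }l\ge2,\ N\ge1 .
\]
If $\rho_0(\Pi)=1$, the same holds for all $\alpha\le\alpha_0$, for some $\alpha_0>0$.
\end{lowertheorem}

The two bounds differ only in the constant that multiplies the index $J$. For kernels of finite smoothness this constant does not affect the order.

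\begin{consequence}[Exact rate and critical bag size]\label{cons:exact}
Let $\dim H=\infty$, let $K$ have smoothness $\gamma$, and let $0\le\alpha\le\alpha_0$, $\beta\ge\beta_0$. Then for all $l\ge2$ and $N\ge1$,
\begin{equation}\label{eq:exact}
\Rm(l,N)\asymp l^{-\frac{bc}{bc+1}}+(lN)^{-\frac c{c+1}}+\big[N\min(N,\log l)\big]^{-\gamma c}.
\end{equation}
The one-stage rate $l^{-bc/(bc+1)}$ is attainable if and only if
\[
N\gtrsim\max\Big\{l^{\frac{b-1}{bc+1}},\ l^{\frac b{\gamma(bc+1)}}/\log l\Big\}.
\]
\end{consequence}

\begin{table}[t]
\centering
\caption{Bag sizes for the one-stage rate. Here $r=\|\mu-\mu'\|_H$ and $n_*=l^{b/(bc+1)}$.}\label{tab:rates}
\medskip
\begin{tabular}{@{}lcccc@{}}\toprule
$K$ & $\gamma$ & $h$ & Sufficient, by \cite{fang20} & Necessary and sufficient\\\midrule
$e^{-r/(2\theta^2)}$ & $1/2$ & $1/2$ & $n_*^{2(c+1)}$ & $n_*^{2}/\log l$\\[2pt]
$(1+r^\theta)^{-1}$, $\theta<2$ & $\theta/2$ & $\theta/2$ & $n_*^{2(c+1)/\theta}$ & $n_*^{2/\theta}/\log l$\\[2pt]
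Mat\'ern, $1<\gamma<\frac b{b-1}$ & $\gamma$ & $1$ & $n_*^{c+1}$ & $n_*^{1/\gamma}/\log l$\\[2pt]
Mat\'ern, $\gamma\ge\frac b{b-1}$ & $\gamma$ & $1$ & $n_*^{c+1}$ & $n_*^{1-1/b}$\\\bottomrule
\end{tabular}
\end{table}

\noindent\tb{Note:} In \eqref{eq:exact}, the first term is the one-stage rate, the second is the variance added by the bags, and the third is the part of $f_\H$ that the bags cannot resolve.
\begin{enumerate}
\item The exponent of the third term is $\gamma c$. A smoother regression function therefore compensates for a rough kernel.
\item Additional bags improve the resolution, but only through $\log l$, and only until $\log l$ reaches $N$. With unlimited bags of size $N$, the risk is of order $N^{-2\gamma c}$.
\item The third term determines the critical bag size exactly when $\gamma<b/(b-1)$.
\end{enumerate}

\noindent\tb{Outline of the proofs:}
\begin{itemize}
\item \tb{Features} (Section~\ref{app:features}). For $s\le s_0$, the estimate $\hat\Phi_s$ is always within $O(s/n)$ of the plug-in feature. This makes it bounded, with variance at most $s/s_0$.
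\item \tb{Surrogate kernel} (Section~\ref{app:surrogate}). We have $|\tilde K-K|\le4\tau$, and $\nu_1$ has total variation at most $4^m\tau$.
\item \tb{Indefinite ridge regression} (Section~\ref{app:main}). After the features that belong to $\nu_1$ are rescaled, the indefinite problem is as stable as a positive one. The factor $4^m$ then enters only through the additive term $256^m$ in $D$, so $m$ can be of order $\log l$.
\item \tb{Lower bound} (Sections~\ref{app:lower}--\ref{app:third}). We put about $J$ distributions on a circle of radius about $\sqrt{J/N}$. High frequencies on this circle are invisible in the bags. The main work is to show that they can satisfy the source condition with no logarithmic loss, whatever $\nu$ is.
\end{itemize}

\section{CONCLUSION}
For a radial kernel, the difficulty of two-stage sampled regression in $\P(b,c)$ is described by two moments of $s/(s+N)$ under the Schoenberg measure, of orders $1$ and about $\min(N,\log l)$. For the exponential, generalized t-student and Mat\'ern kernels this gives the minimax rate and the critical bag size up to constant factors, logarithms included. For a general radial kernel a constant in the order of the second moment is left undetermined. We have not treated $c\notin[1,2]$, a data-driven choice of $(m,\lambda)$, or fast evaluation of \eqref{eq:est}.

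\begin{thebibliography}{99}\small
\bibitem{poczos13} B.~P\'oczos, A.~Rinaldo, A.~Singh, L.~Wasserman. Distribution-free distribution regression. \emph{AISTATS}, 2013.
\bibitem{szabo15} Z.~Szab\'o, A.~Gretton, B.~P\'oczos, B.~Sriperumbudur. Two-stage sampled learning theory on distributions. \emph{AISTATS}, 2015. arXiv:1402.1754.
\bibitem{caponnetto07} A.~Caponnetto, E.~De~Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.}, 7, 2007.
\bibitem{szabo16} Z.~Szab\'o, B.~Sriperumbudur, B.~P\'oczos, A.~Gretton. Learning theory for distribution regression. \emph{J. Mach. Learn. Res.}, 17, 2016.
\bibitem{fang20} Z.~Fang, Z.-C.~Guo, D.-X.~Zhou. Optimal learning rates for distribution regression. \emph{J. Complexity}, 56, 2020.
\bibitem{mucke21} N.~M\"ucke. Stochastic gradient descent meets distribution regression. \emph{AISTATS}, 2021.
\bibitem{bachoc25} F.~Bachoc, L.~B\'ethune, A.~Gonz\'alez-Sanz, J.-M.~Loubes. Improved learning theory for kernel distribution regression with two-stage sampling. arXiv:2308.14335.
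\bibitem{kim26} K.~Kim, J.~Kim. Semi-supervised learning with noisy proxy covariates: generalization bounds and distribution regression. arXiv:2606.00512.
\bibitem{wang26} Y.~Wang, X.~Liu, Y.~Ding. Scalable and adaptive distribution regression via random features. arXiv:2610.24892.
\bibitem{lepski99} O.~Lepski, A.~Nemirovski, V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113, 1999.
\bibitem{cai11} T.~Cai, M.~Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39, 2011.
\bibitem{tian17} K.~Tian, W.~Kong, G.~Valiant. Learning populations of parameters. \emph{NIPS}, 2017.
\bibitem{vinayak19} R.~K.~Vinayak, W.~Kong, G.~Valiant, S.~Kakade. Maximum likelihood estimation for learning populations of parameters. \emph{ICML}, 2019.
\bibitem{cesa10} N.~Cesa-Bianchi, S.~Shalev-Shwartz, O.~Shamir. Online learning of noisy data with kernels. \emph{COLT}, 2010.
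\bibitem{hausman91} J.~Hausman, W.~Newey, H.~Ichimura, J.~Powell. Identification and estimation of polynomial errors-in-variables models. \emph{J. Econometrics}, 50, 1991.
\bibitem{rahimi07} A.~Rahimi, B.~Recht. Random features for large-scale kernel machines. \emph{NIPS}, 2007.
\bibitem{newman76} D.~J.~Newman, T.~J.~Rivlin. Approximation of monomials by lower degree polynomials. \emph{Aequationes Math.}, 14, 1976.
\bibitem{sachdeva14} S.~Sachdeva, N.~Vishnoi. Faster algorithms via approximation theory. \emph{Found. Trends Theor. Comput. Sci.}, 9, 2014.
\bibitem{schoenberg38} I.~J.~Schoenberg. Metric spaces and completely monotone functions. \emph{Ann. of Math.}, 39, 1938.
\bibitem{smale07} S.~Smale, D.-X.~Zhou. Learning theory estimates via integral operators and their approximations. \emph{Constr. Approx.}, 26, 2007.
\bibitem{tsybakov09} A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
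\bibitem{hartman74} P.~Hartman, G.~S.~Watson. ``Normal'' distribution functions on spheres and the modified Bessel functions. \emph{Ann. Probab.}, 2, 1974.
\bibitem{yor80} M.~Yor. Loi de l'indice du lacet brownien, et distribution de Hartman--Watson. \emph{Z. Wahrsch. Verw. Gebiete}, 53, 1980.
\end{thebibliography}

\appendix
\section{SUPPLEMENTARY MATERIAL}
Sections~\ref{app:features}--\ref{app:cons1} prove the upper bounds, and Sections~\ref{app:lower}--\ref{app:third} prove the lower bound. Sections~\ref{app:rich} and \ref{app:cons2} prove Lemma~\ref{lem:rich} and Consequence~\ref{cons:exact}.

\subsection{Proof of the Bounds on the Features}\label{app:features}
\begin{lemma}\label{lem:features}
Let $0\le s\le s_0$, $\mu\in X$ and $\b u\in\X^n$. Then:
\begin{enumerate}
\item[(i)] $\|\Phi_s(\mu)-\Psi_s(\mu)\|\le11^{-n}(s/s_0)^{n/2}$;
\item[(ii)] $\|\Phi_s(\mu)\|\le2$ and $\|\hat\Phi_s(\b u)\|\le2$;
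\item[(iii)] if $\b u\sim x^{\otimes n}$, then $\E\hat\Phi_s(\b u)=\Phi_s(\mu_x)$ and $\E\|\hat\Phi_s(\b u)-\Phi_s(\mu_x)\|^2\le s/s_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Norms $\|\cdot\|_p$ refer to the randomness of $W$. A centred Gaussian variable $\xi$ of variance at most $s$ has $\E\xi^{2j}\le(js)^j$. With $j!\ge(j/e)^j$ this gives
\[
\|\xi^j\|_2/j!\le(e^2s/j)^{j/2},\qquad\|\xi^j\|_4/j!\le(2e^2s/j)^{j/2}.
\]
Since $|e^{\ii t}-p_n(t)|\le|t|^{n+1}/(n+1)!$, we get $\|\Phi_s(\mu)-\Psi_s(\mu)\|\le(e^2s/n)^{(n+1)/2}$. This is at most $8s/n$, and it implies (i) and the first half of (ii).

Fix $\b u$. Let $\hat\mu$ be its empirical embedding, $\bar\xi=n^{-1}\sum_a\xi_a=\sqrt sW(\hat\mu)$, and $v=n^{-1}\sum_a\xi_a^2$. The binomial identity $U_j(\xi)=\sum_{i}\binom ji\bar\xi^{\,j-i}U_i(\xi-\bar\xi)$, together with $U_1(\xi-\bar\xi)=0$, gives
\begin{equation}\label{eq:expand}
\hat\Phi_s(\b u)-\Phi_s(\hat\mu)=\sum_{j=2}^n\ii^j\,p_{n-j}(\bar\xi)\,\frac{U_j(\xi-\bar\xi)}{j!}.
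\end{equation}
The numbers $\xi_a-\bar\xi$ are real and sum to zero. Hence, for complex $z$,
\[
\prod_a|1+z(\xi_a-\bar\xi)|^2=\prod_a\big[1+2\operatorname{Re}z\,(\xi_a-\bar\xi)+|z|^2(\xi_a-\bar\xi)^2\big]\le e^{|z|^2nv}.
\]
Cauchy's estimate on the circle $|z|^2=j/(nv)$ gives $\binom nj|U_j(\xi-\bar\xi)|\le(env/j)^{j/2}$. Also $j!\binom nj\ge(n/e)^j$, and $\|v^{j/2}\|_4\le(2js)^{j/2}$ by Jensen's inequality. Therefore
\[
\|U_j(\xi-\bar\xi)\|_4/j!\le(2e^3s/n)^{j/2}.
\]
Next, $\|p_{n-j}(\bar\xi)\|_4\le1+(2e^2s/j')^{j'/2}$ with $j'=n-j+1$. The last term is at most $1$ if $j\le n/2$, and at most $e^{es}\le2^j$ if $j>n/2$. By H\"older's inequality and $s/n\le10^{-3}$, the norm of \eqref{eq:expand} is at most $2\sum_{j\ge2}(8e^3s/n)^{j/2}\le600s/n$. Thus
\[
\|\hat\Phi_s(\b u)-\Psi_s(\hat\mu)\|\le608s/n<1,
\]
which completes (ii).

The map $(g_1,\ldots,g_j)\mapsto\prod_aW(g_a)$ is bounded and multilinear from $H^j$ to $\W$, so $\hat\Phi_s$ is unbiased. Moreover $\E\|\Psi_s(\hat\mu)-\Psi_s(\mu_x)\|^2\le s\E\|\hat\mu-\mu_x\|^2\le s/n$. The variance of $\hat\Phi_s$ is at most its mean square distance from $\Psi_s(\mu_x)$, which is at most $2(608s/n)^2+2s/n\le s/s_0$.
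\end{proof}

\subsection{Proof of the Bounds on the Surrogate Kernel}\label{app:surrogate}
Put $\tau=\tau_{m/12000}$ and $\Gamma=4^m$, and let $\|\nu_1\|$ be the total variation norm.
\begin{lemma}\label{lem:surrogate}
For all $\mu,\mu'\in X$,
\[
\|\nu_1\|\le\Gamma\tau,\qquad\int\|\Phi_s(\mu)-\Psi_s(\mu)\|\,\d\nu_0(s)\le\tau/5,\qquad|\tilde K(\mu,\mu')-K(\mu,\mu')|\le4\tau.
\]
\end{lemma}
\begin{proof}
Let $\omega(s)=(1+N/s)^{-m/12000}$, so that $\tau=\int\omega\,\d\nu$. Since $N\le3000s_0$ and $m\le n$,
\begin{equation}\label{eq:omega}
\omega(s)\ge e^{-ms_0/(4s)}\quad(s>s_0),\qquad
\omega(s)\ge\Big(\frac{s}{3001s_0}\Big)^{n/12000}\ge2^{-n}(s/s_0)^{n/2}\quad(s\le s_0).
\end{equation}
The second inequality and Lemma~\ref{lem:features}(i) give the second claim.

By the three-term recurrence, the absolute values of the coefficients of $\mathsf T_j$ sum to at most $3^j$. So $\sum_j|q_j(s)|\le3^m$. By \eqref{eq:omega}, $\|\nu_1\|\le3^m\nu((s_0,\infty))\le3^me^{m/4}\tau\le\Gamma\tau$.

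Let $s>s_0$ and $a=a(s)\le2ms/s_0$. As in \cite{newman76,sachdeva14}, we have $z^a=\E\,\mathsf T_{|V|}(z)$, because $\cos^a\phi=\E\cos(V\phi)$. Hoeffding's inequality gives, for $0\le z\le1$,
\[
\Big|z^a-\sum_jq_j(s)z^j\Big|\le\Pr(|V|>m)\le2e^{-m^2/(2a)}\le2\omega(s).
\]
Taking $z=e^{-s\|\mu-\mu'\|^2/(2a)}$ and integrating, we see that $\int\langle\Psi_s(\mu),\Psi_s(\mu')\rangle\,\d\tilde\nu(s)$ is within $2\tau$ of $K(\mu,\mu')$. Replacing $\Psi_s$ by $\Phi_s$ changes the integral against $\nu_0$ by at most $3\tau/5$. It changes the integral against $\nu_1$ by at most $3\cdot11^{-n}\Gamma\tau\le12\tau/11$. The three errors sum to less than $4\tau$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{app:main}
All constants in this subsection are universal. Recall that $8\tau\le\lambda\le1$.

\medskip\noindent\tb{$f_\H$ is the regression function.} The function $\phi(\mu)=\E[y|\mu_x=\mu]-f_\H(\mu)$ is orthogonal to $\H$ in $L^2$. Hence $\langle\phi,L_K\phi\rangle=0$. Each Gaussian kernel in \eqref{eq:radial} is positive definite and $\nu\ne\delta_0$. So there is $s>0$ with
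\[
\iint e^{s\langle\mu,\mu'\rangle}\d\pi(\mu)\d\pi(\mu')=0,\qquad\d\pi=e^{-s\|\mu\|^2/2}\phi\,\d\rho_X .
\]
Expanding the exponential shows that $\int\mu^{\otimes j}\d\pi=0$ for all $j\ge0$. As $X$ is bounded, the characteristic functional of $\pi$ vanishes, and $\phi=0$ almost surely. Consequently $\Eo[f]-\Eo[f_\H]=\|f-f_\H\|_{L^2}^2$ for every $f\in L^2$.

\medskip\noindent\tb{Rescaled features.} Define
\[
\F=L^2(\nu_0;\W)\oplus L^2(\Gamma|\nu_1|;\W),\qquad S=I\oplus\Gamma^{-1}\frac{\d\nu_1}{\d|\nu_1|}.
\]
The operator $S$ is self-adjoint and $\|S\|\le1$. Let $\Phi(\mu)$, $\Phi_i'$ and $\Phi_i''$ be the elements of $\F$ that equal, in both components, $s\mapsto\Phi_s(\mu)$, $s\mapsto\hat\Phi_s(\b u_i')$ and $s\mapsto\hat\Phi_s(\b u_i'')$. Then $\tilde K(\mu,\mu')=\langle\Phi(\mu),S\Phi(\mu')\rangle$ and $\hat{\b K}_{ij}=\langle\Phi_i'',S\Phi_j'\rangle$. Lemmas~\ref{lem:features} and \ref{lem:surrogate} give
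\begin{equation}\label{eq:B}
\|\Phi_i'\|^2,\ \|\Phi_i''\|^2\le B:=4+\Gamma^2\lambda/2,\qquad
\E\|\Phi_i'-\Phi(\mu_{x_i})\|^2\le3001\tau_1+\Gamma^2\lambda/8,
\end{equation}
where we used $\min(1,s/s_0)\le3001s/(s+N)$.

Let $Z=(Z_0,Z_1):\F\to L^2$ be the map $(Zw)(\mu)=\langle w,\Phi(\mu)\rangle$. Put
\[
\Sigma=Z^*Z,\qquad\Sigma_\lambda=\Sigma+\lambda,\qquad\tilde L=ZSZ^*,\qquad
\hat\Sigma=\frac1l\sum_i\Phi_i'\langle\Phi_i'',\cdot\rangle,\qquad\hat g=\frac1l\sum_iy_i\Phi_i'.
\]
Given $(x_i,y_i)$, the vectors $\Phi_i'$ and $\Phi_i''$ are independent with mean $\Phi(\mu_{x_i})$. Therefore $\E\hat\Sigma=\Sigma$ and $\E\hat g=Z^*f_\H$. The operator $S\hat\Sigma$ and the matrix $\hat{\b K}/l$ are products of the same two factors in opposite orders. So $S\hat\Sigma+\lambda$ is invertible exactly when $\hat{\b K}+l\lambda\b I_l$ is, and then
\[
\hat f=Z\hat w,\qquad\hat w=(S\hat\Sigma+\lambda)^{-1}S\hat g .
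\]

\noindent\tb{Stability of the population problem.} Lemma~\ref{lem:surrogate} gives $\|\tilde L-L_K\|\le\lambda/2$. Hence $\tilde L+\lambda\succeq(L_K+\lambda)/2$, and $Q=(\tilde L+\lambda)^{-1}$ satisfies $0\preceq Q\preceq2(L_K+\lambda)^{-1}$.

Let $Z_\Psi$ be $Z_0$ with $\Psi_s$ in place of $\Phi_s$. The kernel of $Z_\Psi Z_\Psi^*$ is the part $s\le s_0$ of \eqref{eq:radial}, so $Z_\Psi Z_\Psi^*\preceq L_K$. By Lemmas~\ref{lem:features} and \ref{lem:surrogate},
\begin{equation}\label{eq:Z}
\|Z_0Z_0^*-Z_\Psi Z_\Psi^*\|\le\tau,\qquad\|Z_0-Z_\Psi\|_{HS}^2\le\tau,\qquad\|Z_1\|_{HS}^2\le4\Gamma^2\tau .
\end{equation}
It follows that $ZS^2Z^*=Z_0Z_0^*+\Gamma^{-2}Z_1Z_1^*\preceq L_K+5\tau\preceq2(\tilde L+\lambda)$. This is the purpose of the rescaling by $\Gamma$. Equivalently,
\begin{equation}\label{eq:key}
\|Q^{1/2}ZS\|^2\le2 .
\end{equation}
Direct multiplication shows that $(S\Sigma+\lambda)^{-1}=\lambda^{-1}(I-SZ^*QZ)$. Thus
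\[
G:=(S\Sigma+\lambda)^{-1}S=\lambda^{-1}(S-SZ^*QZS)
\]
is self-adjoint, with $ZG=QZS$ and $ZGZ^*=I-\lambda Q$. By \eqref{eq:key} and $\|Q\|\le2/\lambda$, we have $\|ZGZ^*\|\le1$, $\sqrt\lambda\|ZG\|\le2$ and $\lambda\|G\|\le3$. The map $Y=(Z;\sqrt\lambda I):\F\to L^2\oplus\F$ has $Y^*Y=\Sigma_\lambda$, and these three bounds control the blocks of $YGY^*$. Hence
\begin{equation}\label{eq:G}
\|\Sigma_\lambda^{1/2}G\Sigma_\lambda^{1/2}\|=\|YGY^*\|\le5 .
\end{equation}

\noindent\tb{Bias.} Let $w=GZ^*f_\H=SZ^*Qf_\H$. Then $Zw-f_\H=-\lambda Qf_\H$, and $\|Q(L_K+\lambda)\|=\|I+Q(L_K-\tilde L)\|\le2$. Using also \eqref{eq:key},
\begin{equation}\label{eq:bias}
\|Zw-f_\H\|_{L^2}^2\le4\A(\lambda),\qquad\|w\|\le2\|(L_K+\lambda)^{-1/2}f_\H\|_{L^2}\le2\|f_\H\|_\H .
\end{equation}

\noindent\tb{Effective dimension.} Let $P$ be the projection onto the eigenfunctions of $L_K$ with eigenvalue at least $\lambda$. The operator $ZZ^*(ZZ^*+\lambda)^{-1}$ is dominated both by $I$ and by $ZZ^*/\lambda$. Therefore, by \eqref{eq:Z},
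\[
\tr(\Sigma\Sigma_\lambda^{-1})\le\tr P+\frac{\|(I-P)Z\|_{HS}^2}\lambda
\le2\sum_j\min(1,t_j/\lambda)+\frac14+\frac{\Gamma^2}2\le4\N(\lambda)+\frac14+\frac{\Gamma^2}2 .
\]
Adding the variance from \eqref{eq:B} gives
\[
\E\|\Sigma_\lambda^{-1/2}\Phi_i'\|^2\le d:=4\N(\lambda)+3001\tau_1/\lambda+\Gamma^2 .
\]
Since $\lambda\N(\lambda)\le\tr T=1$, we have $\lambda d\lesssim\Gamma^2$. So $Bd\lesssim d+\Gamma^4\lesssim D$.

\medskip\noindent\tb{Concentration.} We use Bernstein's inequality in a separable Hilbert space \cite[Lemma~2]{smale07}. If $\zeta_i$ are i.i.d.\ with $\|\zeta_i\|\le M$ and $\E\|\zeta_i\|^2\le\sigma^2$, then with probability at least $1-\eta/2$,
\[
\Big\|\frac1l\sum_i\zeta_i-\E\zeta_1\Big\|\le\frac{2Mu}l+\sqrt{\frac{2\sigma^2u}l},\qquad u=\log(4/\eta).
\]
For $C_0$ large enough, the condition on $l$ implies $l\ge400uBd/\lambda$. We apply the inequality twice.

First take the Hilbert--Schmidt operators $\Sigma_\lambda^{-1/2}\Phi_i'\otimes\Sigma_\lambda^{-1/2}\Phi_i''$, with $M=B/\lambda$ and $\sigma^2=Bd/\lambda$. For $\Delta=\hat\Sigma-\Sigma$ we get $\|\Sigma_\lambda^{-1/2}\Delta\Sigma_\lambda^{-1/2}\|\le1/10$.

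Then take the vectors $\Sigma_\lambda^{-1/2}\Phi_i'\,(y_i-\langle w,\Phi_i''\rangle)$. The scalar factor is bounded by $M_0=C+\sqrt B\|w\|$, so we may use $M=M_0\sqrt{B/\lambda}$ and $\sigma^2=M_0^2d$. For $\zeta=\hat g-\hat\Sigma w-\E(\hat g-\hat\Sigma w)$ we get $\|\Sigma_\lambda^{-1/2}\zeta\|\le2M_0\sqrt{ud/l}$.

Both bounds hold with probability at least $1-\eta$. By \eqref{eq:G} we then have $\|\Sigma_\lambda^{1/2}G\Delta\Sigma_\lambda^{-1/2}\|\le1/2$, so $S\hat\Sigma+\lambda=(S\Sigma+\lambda)(I+G\Delta)$ is invertible. Since $\lambda w=S\,\E(\hat g-\hat\Sigma w)$, we have $(S\hat\Sigma+\lambda)(\hat w-w)=S\zeta$. This means $\hat w-w=(I+G\Delta)^{-1}G\zeta$, and so
\[
\|Z(\hat w-w)\|_{L^2}^2\le\|\Sigma_\lambda^{1/2}(\hat w-w)\|^2\le400M_0^2\,\frac{ud}l\lesssim(C^2+\|f_\H\|_\H^2)\,\frac{uBd}l .
\]
Together with \eqref{eq:bias} and $Bd\lesssim D$, this proves the theorem.\qed

\subsection{Proof of Consequence~\ref{cons:upper}}\label{app:cons1}
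In $\P(b,c)$ we have $\A(\lambda)\le R\lambda^c$, $\N(\lambda)\lesssim\lambda^{-1/b}$ and $\|f_\H\|_\H^2\le R$. The zero estimator has excess risk at most $R$. This settles $N=1$, where $\tau_{J/A_1}\ge\tau_1(1)>0$.

For $N\ge2$ take $m=\min\{n,\lceil\log l/(6(bc+1))\rceil\}$. Then $m/12000\ge J/A_1$ and $256^m\le256\,l^{1/(bc+1)}$. Put
\[
\lambda_0=l^{-\frac b{bc+1}}+(\tau_1/l)^{\frac1{c+1}}+\tau_{J/A_1},\qquad\lambda=C_1\log(4/\eta)\lambda_0,
\]
with a constant $C_1\ge8$. If $\lambda>1$, the zero estimator has excess risk at most $R\lambda^c$. Otherwise $\lambda_0\le\lambda\le1$, and $D/l\lesssim\lambda_0^c\le\lambda_0$ with a constant that does not depend on $C_1$. So the conditions of the main theorem hold for large $C_1$, and the excess risk is $\lesssim\log^c(4/\eta)\lambda_0^c$. Finally, $\lambda_0^c\asymp r_{1/A_1}$.\qed

\subsection{Proof of the Lower Bound: the First Two Terms}\label{app:lower}
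It suffices to bound $\Rm$ from below by each term of $r_{A_2}$ separately. In all constructions $y\in\{-C,C\}$ and $\E[y|x]=f(\mu_x)$, where $f=T^{\frac{c-1}2}g$ and $\|g\|_\H\lesssim\epsilon$ for a small constant $\epsilon$. Then $\|g\|_\H^2\le R$, $|f|\le C/2$ and $f_\H=f$. We write $\mathsf H^2(P,P')=\int(\sqrt{\d P}-\sqrt{\d P'})^2$. It is jointly convex and subadditive over products, and the total variation distance is at most $\mathsf H$.

\medskip\noindent\tb{The term $l^{-bc/(bc+1)}$.} This is the one-stage bound of \cite{caponnetto07}; we check it for our class. Use the design $\rho_0$, with orthonormal eigenvectors $e_j\in\H$ of $T$. Let $p=\lceil l^{1/(bc+1)}\rceil$ and
\[
f_\varsigma=\epsilon\,l^{-1/2}\sum_{j\le p}\varsigma_je_j/\sqrt{t_j},\qquad\varsigma\in\{\pm1\}^p .
\]
The corresponding $g$ has $\|g\|_\H^2=\epsilon^2l^{-1}\sum_{j\le p}t_j^{-c}\lesssim\epsilon^2$. Even if the $x_i$ are revealed, changing one sign changes the law of the data by $\mathsf H^2\lesssim\epsilon^2$, hence by at most $1/2$ in total variation. Estimate $\varsigma_j$ by the sign of $\langle\hat f,e_j\rangle_{L^2}$. By Assouad's lemma \cite[Theorem~2.12]{tsybakov09}, for some $\varsigma$ the expected number of wrong signs is at least $p/4$. So at least $p/8$ signs are wrong with probability at least $1/7$. In that case the excess risk is at least $\epsilon^2p/(8l)\gtrsim l^{-bc/(bc+1)}$.

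\medskip\noindent\tb{A two-point scheme.} Let $u_1,u_2,u_3$ be the points in (R), and complete $\b e$ to an orthonormal basis $\b e,\b e'$ of the plane $E$ parallel to their triangle. There are linear forms $\ell_1,\ell_2,\ell_3$ on $E$ with $\sum_i\ell_i=0$, and there is $r_0>0$ with $|\ell_i(v)|\le\|v\|/r_0$, such that
\[
x_v=\frac13\sum_{i=1}^3(1+\ell_i(v))\,\delta_{u_i}\quad\text{has embedding }\mu_0+v\qquad(v\in E,\ \|v\|\le r_0).
\]
Let $\rho_0'=\rho_0$ if $\rho_0(\Pi)=1$, and let $\rho_0'$ be the point mass at $\mu_0$ otherwise. We use designs $\rho_X=(\rho_0'+\rho_1)/2$. Here $\rho_1$ puts masses $\pi_j$ on the embeddings $\mu_j$ of finitely many $x_{v_j}$. It is symmetric under reflection in $\Pi$, and its $p$-th largest mass is $\lesssim p^{-b}$.

Such a design satisfies the eigenvalue condition. Indeed, the eigenvalues of $\rho_1$ beyond the $p$-th sum to at most the mass outside its $p$ heaviest atoms, so $t_j(\rho_1)\lesssim j^{-b}$. Weyl's inequality gives $t_j(\rho_X)\lesssim j^{-b}$. If $\rho_0'=\rho_0$, then also $t_j(\rho_X)\ge t_j(\rho_0)/2$. This defines $\beta_0$ and $\alpha_0$, independently of $l$ and $N$.

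Let the vector $(a_j)$ be odd under the reflection, and put $f=\sum_ja_jK(\cdot,\mu_j)$. Since $K$ is radial, $f$ vanishes on $\Pi$. Moreover $f=\int K(\cdot,\mu)\phi(\mu)\,\d\rho_X(\mu)$, where $\phi(\mu_j)=2a_j/\pi_j$ and $\phi=0$ on $\Pi$. Thus
\[
\|f\|_{L^2}^2=\frac12\sum_j\pi_jf(\mu_j)^2,\qquad\|\phi\|_{L^2}^2=2\sum_ja_j^2/\pi_j .
\]
Let $\phi_p$ be the coefficients of $\phi$ in the eigenbasis of $L_K$. Then $f=T^{\frac{c-1}2}g$, and H\"older's inequality gives $\|g\|_\H^2=\sum_pt_p^{2-c}\phi_p^2\le\|f\|_{L^2}^{2-c}\|\phi\|_{L^2}^c$. So if $\|\phi\|_{L^2}\lesssim\|f\|_{L^2}/t$ for some $t>0$, then
\begin{equation}\label{eq:f0}
\pm f_0,\qquad f_0=\epsilon\,t^{c/2}f/\|f\|_{L^2},
\end{equation}
are both admissible regression functions. Suppose that their data laws are within $1/2$ in total variation. Then every estimator is at distance at least $\|f_0\|_{L^2}$ from the truth with probability at least $1/4$ under one of them, and hence $\Rm\ge\epsilon^2t^c$. As $f_0=0$ on $\Pi$, only the component $\rho_1$ distinguishes the two laws.

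\medskip\noindent\tb{The term $(\tau_1/l)^{c/(c+1)}$.} If $l\tau_1^c<1$, this term is at most $1/l$ and is covered by the first. Otherwise let $z=(l\tau_1^c)^{-1/(c+1)}\le1$ and $\delta^2=r_0^2z/N$. Let $\rho_1$ be uniform on $\mu_0\pm\delta\b e$, and take $a=(1,-1)$. Then
\[
\frac{\|f\|_{L^2}}{\|\phi\|_{L^2}}=\frac14\int(1-e^{-2s\delta^2})\,\d\nu(s)\gtrsim z\tau_1=:t .
\]
The function $f_0$ takes the values $\pm\theta$ at the two points, with $\theta^2=2\epsilon^2t^c$. Let $Q_\pm=x_{\pm\delta\b e}^{\otimes N}$, so that $\mathsf H^2(Q_+,Q_-)\le2N\delta^2/r_0^2=2z$. Under $\rho_1$, one labelled bag has the probability mass function
\[
\tfrac14\big[Q_++Q_-\pm\operatorname{sign}(y)(\theta/C)(Q_+-Q_-)\big],
\]
where the sign is that of the hypothesis. The two laws therefore satisfy
\[
\mathsf H^2\le\frac{\theta^2}{C^2}\sum\frac{(Q_+-Q_-)^2}{Q_++Q_-}\le\frac{2\theta^2}{C^2}\mathsf H^2(Q_+,Q_-)\lesssim\theta^2z .
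\]
For $l$ bags we get $\mathsf H^2\lesssim l\theta^2z=2\epsilon^2$. Hence $\Rm\gtrsim t^c=(\tau_1/l)^{c/(c+1)}$.

\subsection{Proof of the Lower Bound: the Third Term}\label{app:third}
Fix an integer $q\ge b/2$, and set
\[
n_0=\lceil2J\rceil+q,\qquad M=8n_0,\qquad r^2=\frac{r_0^2\,n_0}{e^2\max(N,n_0)} .
\]
Thus $M\asymp J$ and $r^2\asymp J/N$. For $j\in\Z/M\Z$ define
\[
v_j=r\Big(\sin\frac{2\pi j}M\,\b e+\cos\frac{2\pi j}M\,\b e'\Big),\qquad w_j=1+\Big(2M\sin\frac{\pi j}M\Big)^{2q},\qquad\pi_j=\frac{c_M}{w_j},
\]
where $c_M$ normalizes the masses. We have $w_j\asymp(1+|j|)^{2q}$ for $|j|\le M/2$, so $c_M\asymp1$. Reflection in $\Pi$ is the map $j\mapsto-j$. Hence $\rho_1$ has the properties required above. Let $\b K$ be the Gram matrix of the points $\mu_j=\mu_0+v_j$.

\begin{lemma}\label{lem:circle}
There are a constant $A_2$ and odd real vectors $\sigma,a$ such that $(\b Ka)_j=w_j\sigma_j$ for all $j$, and
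\[
\sum_jw_j\sigma_j^2=1,\qquad\sum_jw_ja_j^2\lesssim\tau_{A_2J}^{-2},\qquad\sum_j\sigma_je^{2\pi\ii pj/M}=0\quad\text{for all integers }|p|<n_0 .
\]
\end{lemma}
\begin{proof}
\tb{The spectrum of $\b K$.} With $I_p$ the modified Bessel function, $e^{-z(1-\cos\vartheta)}=\sum_{p\in\Z}e^{-z}I_{|p|}(z)e^{\ii p\vartheta}$. For $y>0$ define
\[
F(y)=\int_{s>0}e^{-sr^2}I_y(sr^2)\,\d\nu(s),\qquad\Lambda(y)=M\sum_{p\ge0}F(M(y+p)).
\]
The matrix $\b K$ is circulant. Its eigenvalue at the frequency $p$, $0<p<M$, is $\Theta(p/M)$, where
\[
\Theta(y)=\Lambda(y)+\Lambda(1-y).
\]
We use the Hartman--Watson formula \cite{hartman74,yor80}: for every $z>0$ there is a probability measure $\eta_z$ on $(0,\infty)$ with $I_y(z)/I_0(z)=\int e^{-y^2t/2}\d\eta_z(t)$ for all $y\ge0$. It shows that $F$ is a positive mixture of the functions $e^{-ty^2}$, $t>0$. In particular $F$ decreases. As $\sum_{p\ge1}F(p)\le1$, the function $\Lambda$ is finite, positive and decreasing.

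Let $0<\ell<y$, and let $y'$ be complex with $|y'-y|\le\ell/2$. Then $\operatorname{Re}(y'+p)^2\ge(y+p-\ell)^2$ for $p\ge0$. So $\Lambda$ is analytic in this disc and is bounded there by $\Lambda(y-\ell)$. Cauchy's estimate gives $|\Lambda^{(i)}(y)|\le i!(2/\ell)^i\Lambda(y-\ell)$. Therefore, for $0<\ell<y\le1/2$,
\begin{equation}\label{eq:Theta}
\Theta(y)\ge\Lambda(y),\qquad|\Theta^{(i)}(y)|\le2\,i!\,(2/\ell)^i\Lambda(y-\ell).
\end{equation}

\noindent\tb{A lower bound on $\Lambda(1/2)$.} Let $Y_z$ be the continuous-time simple random walk on $\Z$ with jump rate $1$, so that $\Pr(Y_z=p)=e^{-z}I_{|p|}(z)$. Since $F$ decreases,
\[
\Lambda(1/2)\ge\sum_{p\ge M/2}F(p)=\int\Pr(Y_{sr^2}\ge M/2)\,\d\nu(s).
\]
We claim that $\Pr(Y_z\ge p)\gtrsim(1+p/z)^{-C_2p}$ for all integers $p\ge1$ and all $z>0$, with universal constants.
\begin{itemize}
\item If $z\le p$, then $\Pr(Y_z=p)\ge e^{-z}(z/2)^p/p!\ge(z/(2ep))^p\ge(1+p/z)^{-4p}$.
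\item If $z>p$, split $[0,z]$ into $i=\lceil p^2/z\rceil$ equal intervals. Their length $z'$ satisfies $z'\ge1$ and $\sqrt{z'}\ge p/i$. By the central limit theorem, $\kappa=\inf_{z'\ge1}\Pr(Y_{z'}\ge\sqrt{z'})>0$. Hence $\Pr(Y_z\ge p)\ge\kappa^{1+p^2/z}$, and $p^2/z\le2p\log(1+p/z)$.
\end{itemize}
Take $p=M/2\asymp J$ and $z=sr^2$. Then $p/z\le C_3N/s$ for a constant $C_3\ge1$, and $1+C_3N/s\le(1+N/s)^{C_3}$. So for a suitable $A_2$,
\begin{equation}\label{eq:Lambda}
\Lambda(1/2)\gtrsim\tau_{A_2J}.
\end{equation}

\noindent\tb{Choice of a frequency band.} The function $\Lambda$ need not vary slowly everywhere. We look for a band where it does, by the argument of Borel's growth lemma. Let $y_0=1/2$, $\ell_\iota=1/(8(\iota+1)^2)$ and $y_{\iota+1}=y_\iota-\ell_\iota$. All $y_\iota$ exceed $1/4$. As $\Lambda(1/4)<\infty$, there is a first $\iota\ge0$ with $\Lambda(y_{\iota+1})\le2\Lambda(y_\iota)$. For this $\iota$ put $\ell=\ell_\iota$. Then
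\begin{equation}\label{eq:gain}
\Lambda(1/4)\ge\Lambda(y_\iota)\ge2^\iota\Lambda(1/2).
\end{equation}

\noindent\tb{The vectors.} For an odd real function $\chi$ on $\R/\Z$, let $[\chi]_j=\frac{\ii}M\sum_{p=0}^{M-1}\chi(p/M)e^{2\pi\ii pj/M}$. This is an odd real vector. Let $\nabla$ be the forward difference and $\Delta$ the centred second difference, both with step $1/M$. Put $\mathcal D=1+(-M^2\Delta)^q$. Then $\b K[\chi]=[\Theta\chi]$ and $w_j[\chi]_j=[\mathcal D\chi]_j$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_jw_j[\chi]_j^2=\frac1M\sum_{p=0}^{M-1}\Big(\chi(p/M)^2+M^{2q}\,\nabla^q\chi(p/M)^2\Big).
\end{equation}
We take $\sigma=[\chi]$ and $a=[\mathcal D\chi/\Theta]$, so that $(\b Ka)_j=w_j\sigma_j$. In both cases below $\chi$ vanishes on $(-1/8,1/8)$, which gives the last property of the lemma.

\emph{Case $\ell M\ge16q$.} On $[0,1/2]$, let $\chi$ be a smooth bump supported in $[y_\iota-\ell/2,y_\iota-\ell/4]$, equal to $1$ on the middle half of that interval, with $|\chi^{(i)}|\lesssim\ell^{-i}$ for $i\le3q$. The middle half contains at least $\ell M/16$ points $p/M$, so $\sum_jw_j\sigma_j^2\gtrsim\ell$.

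On $[0,1/2]$, the function $\mathcal D\chi$ is supported inside $(y_\iota-3\ell/4,y_\iota)$. Its derivatives of order $i\le q$ are $\lesssim\ell^{-2q-i}$, because $M^i|\nabla^i\psi|\le\sup|\psi^{(i)}|$ for smooth $\psi$. On this interval, \eqref{eq:Theta} with $\ell/4$ in place of $\ell$ gives $\Theta\ge\Lambda(y_\iota)$ and $|\Theta^{(i)}|\lesssim\ell^{-i}\Lambda(y_\iota)$. Hence $\mathcal D\chi/\Theta$ and its $q$-th derivative are $\lesssim\ell^{-3q}/\Lambda(y_\iota)$. By \eqref{eq:parseval}, $\sum_jw_ja_j^2\lesssim\ell^{-6q}\Lambda(y_\iota)^{-2}$.

\emph{Case $\ell M<16q$.} Let $\chi(\pm1/8)=\pm1$, and let $\chi$ be zero elsewhere. Then $\mathcal D\chi$ is supported in $0<|y|\le1/4$, where $\Theta\ge\Lambda(1/4)$. Also $w_{\max}=\max_jw_j\lesssim\ell^{-2q}$. Therefore
\[
\sum_jw_ja_j^2\le\frac{w_{\max}}{\Lambda(1/4)^2}\sum_jw_j^2\sigma_j^2\lesssim\frac{\ell^{-4q}}{\Lambda(1/4)^2}\sum_jw_j\sigma_j^2 .
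\]

In both cases, \eqref{eq:gain} and $\ell=1/(8(\iota+1)^2)$ give
\[
\frac{\sum_jw_ja_j^2}{\sum_jw_j\sigma_j^2}\lesssim\frac{(\iota+1)^{12q+2}\,4^{-\iota}}{\Lambda(1/2)^2}\lesssim\frac1{\Lambda(1/2)^2}.
\]
Normalizing $\chi$ and using \eqref{eq:Lambda} completes the proof.
\end{proof}

We now apply the two-point scheme with the vector $a$ of Lemma~\ref{lem:circle}. We have $f(\mu_j)=w_j\sigma_j$, $\|f\|_{L^2}^2=c_M/2$ and $\|\phi\|_{L^2}\lesssim1/t$, where $t=\tau_{A_2J}\le1$. So the functions \eqref{eq:f0} are admissible.

Since $\pi_jf(\mu_j)=c_M\sigma_j$, the two laws of one labelled bag differ in total variation by $\lesssim\epsilon\|\sum_j\sigma_jx_{v_j}^{\otimes N}\|_1$. Let $\Omega(v,v')=\frac13\sum_i\ell_i(v)\ell_i(v')$, so that $|\Omega(v_j,v_{j'})|\le r^2/r_0^2$. The Cauchy--Schwarz inequality with respect to $x_0^{\otimes N}$ gives
\[
\Big\|\sum_j\sigma_jx_{v_j}^{\otimes N}\Big\|_1^2\le\sum_{j,j'}\sigma_j\sigma_{j'}\big(1+\Omega(v_j,v_{j'})\big)^N=\sum_{p=0}^N\binom Np\sum_{j,j'}\sigma_j\sigma_{j'}\,\Omega(v_j,v_{j'})^p .
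\]
For fixed $j'$, $\Omega(v_j,v_{j'})^p$ is a trigonometric polynomial of degree at most $p$ in $2\pi j/M$. So the terms with $p<n_0$ vanish. Also $(\sum_j|\sigma_j|)^2\le\sum_j1/w_j\lesssim1$. The right-hand side is therefore
\[
\lesssim\sum_{n_0\le p\le N}\Big(\frac{eNr^2}{p\,r_0^2}\Big)^p\le\sum_{n_0\le p\le N}e^{-p}.
\]
If $J=N$, this sum is empty. If $J=\log l$, it is at most $2/l^2$. In either case the laws of the $l$ labelled bags differ by $\lesssim\epsilon$ in total variation. Hence $\Rm\gtrsim\tau_{A_2J}^{\,c}$, and the lower bound is proved.\qed

\subsection{Proof of Lemma~\ref{lem:rich}}\label{app:rich}
(i) Use the points $1,2,3$ for the triangle. The embeddings of the point masses at $j\ge4$ lie in $\Pi$, and their mutual distances are $\sqrt2$. Give the $j$-th of them a mass proportional to $j^{-b}$. Then $L_K$ is a diagonal operator with entries $\asymp j^{-b}$ plus a positive operator of rank at most one. By interlacing, $t_j\asymp j^{-b}$.

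(ii) As $\dim H=\infty$, three affinely independent features exist. For every $u\in\X$, some convex combination of $k(\cdot,u)$, with positive weight, and a point of the triangle lies in $\Pi$. So the convex set $X\cap\Pi$ is infinite-dimensional. Choose $d$ with $d(b-1)>2\gamma$, and a $d$-dimensional cube in $X\cap\Pi$. For each level $p\ge0$, put a mass proportional to $2^{-p(db-2\gamma)}$ on the centre of each of the $2^{pd}$ dyadic subcubes. The total mass of the levels $p,p+1,\ldots$ is $\asymp2^{-p(d(b-1)-2\gamma)}$, so this defines a design $\rho_0$.

The centres of level $p$ form a grid of step $\delta\asymp2^{-p}$. If $s\delta^2\ge4$, the Gaussian Gram matrix of a one-dimensional grid of this step is $\succeq I/2$, by diagonal dominance. That of the $d$-dimensional grid is its tensor power, hence $\succeq2^{-d}I$. So the Gram matrix of $K$ has smallest eigenvalue at least $2^{-d}\nu([4/\delta^2,\infty))\gtrsim4^{-p\gamma}$. It follows that $t_{2^{pd}}\gtrsim2^{-pdb}$.

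For the upper bound, use the features $(\Psi_s(\mu))_s\in L^2(\nu;\W)$ of $K$, and fix an integer $i>\gamma$. On a subcube of level $p$ with centre $\mu'$, approximate $\Psi_s(\mu)$ by
\[
1_{s\le4^p}\,\Psi_s(\mu')\,p_{i-1}\big(\sqrt sW(\mu-\mu')\big).
\]
This is a polynomial of degree less than $i$ in $\mu$, so its values span at most $i^d$ dimensions. The squared error is $\lesssim\int\min\{1,(4^{-p}s)^i\}\,\d\nu(s)\lesssim4^{-p\gamma}$. Thus there is a subspace of dimension $n_p\lesssim2^{pd}$ that contains the features of all atoms of level at most $p$, and is within squared distance $\lesssim4^{-p\gamma}$ of all the others. Hence $\sum_{j>n_p}t_j\lesssim2^{-pd(b-1)}$, and $t_{n_p+2^{pd}}\lesssim2^{-pdb}$. Since $t_j$ decreases, $t_j\asymp j^{-b}$.\qed

\subsection{Proof of Consequence~\ref{cons:exact}}\label{app:cons2}
By Lemma~\ref{lem:rich}(ii), Consequence~\ref{cons:upper} and the lower bound, $r_{A_2}\lesssim\Rm\lesssim r_{1/A_1}$. It remains to evaluate the moments.

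For all $j>0$ we have $\tau_j\ge e^{-1}\nu((Nj,\infty))$. For $j\ge\gamma+1$, integration by parts and the substitution $z=s/(s+N)$ give
\[
\tau_j\lesssim N^{-\gamma}\int_0^1\Big(\frac{1-z}z\Big)^\gamma jz^{j-1}\d z\lesssim(Nj)^{-\gamma}.
\]
So the third term of both bounds is $\asymp(NJ)^{-\gamma c}$ when $J\ge A_1(\gamma+1)$. For smaller $J$, either $l$ or $N$ is bounded, and both sides of \eqref{eq:exact} are $\asymp1$.

We always have $\tau_1\gtrsim1/N$. If $\gamma>1$, then $\tau_1\le N^{-1}\int s\,\d\nu(s)\lesssim1/N$. If $\gamma\le1$, put $\vartheta=1/(2b)$ and $\lambda_*=l^{-b/(bc+1)}$. Then $\tau_1\le\int(s/N)^{\gamma(1-\vartheta)}\d\nu(s)\lesssim N^{-\gamma(1-\vartheta)}$. Also $1/l=\lambda_*^{c+2\vartheta}$ and $\lambda_*^\vartheta J^{\gamma(1-\vartheta)}\lesssim1$. Therefore
\[
\tau_1/l\lesssim\lambda_*^{c+\vartheta}(NJ)^{-\gamma(1-\vartheta)}\le\max\{\lambda_*,(NJ)^{-\gamma}\}^{c+1},
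\]
and the second term is dominated by the other two. This proves \eqref{eq:exact}. Comparing its second and third terms with the first gives the critical bag size.\qed

\end{document}
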